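# The log-periodogram estimator of long memory is asymptotically normal under finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the central limit theorem for the original Geweke–Porter-Hudak estimator, with no tapering, pooling or trimming, for linear processes with arbitrary i.i.d. innovations of finite variance. The innovation law may be discrete, and no moment of order below two suffices. The theorem also holds for nonlinear innovations, such as GARCH, with geometrically decaying dependence and four moments.

## 1. The problem and previous results

Given $X_1,\dots,X_n$, put $\lambda_j=2\pi j/n$ and
$$I_j=\frac1{2\pi n}\Big|\sum_{t=1}^nX_te^{it\lambda_j}\Big|^2.$$
Suppose the spectral density $f$ behaves like $\lambda^{-2d}$ at zero. Geweke and Porter-Hudak [7] estimate $d$ by
$$\hat d=\frac{\sum_{j\le m}\nu_j\log I_j}{\sum_{j\le m}\nu_j^2},$$
where $\nu_j$ is $-2\log(2\sin(\lambda_j/2))$ minus its average over $j\le m$. Treating the $I_j/f(\lambda_j)$ as independent exponentials predicts that $\sqrt m(\hat d-d)\Rightarrow N(0,\pi^2/24)$. The problem is to prove this for non-Gaussian data. The best results I know of are the following.

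* **Gaussian processes.** Robinson [13] proved the limit with the lowest frequencies removed. Hurvich, Deo and Brodsky [8] proved it for $\hat d$ itself when $m=o(n^{4/5})$ and $\log^2n=o(m)$.
* **Linear processes.** Velasco [18] and Faÿ, Moulines and Soulier [6] treat tapered and pooled modifications, which have a different limiting variance. They need higher moments and regularity of the innovation law. The survey [5] records that "tapering and pooling are then required". Faÿ [4] bounds the mean square error of a tapered version, assuming five moments and a smooth law.
* **Strong approximation.** Phillips [12] treats non-Gaussian errors at $d=1$, for a restricted number of frequencies.

Nadarajah, Martin and Poskitt [10, Theorem 1] state the limit for $\hat d$ with arbitrary strictly stationary innovations having four moments. That statement is false. Let $s(\lambda)=|\sin(\lambda/2)|^{1/2}$, and let one fair coin choose between centred Gaussian processes with spectral densities $s/2\pi$ and $(2-s)/2\pi$. The result is a strictly stationary white noise with all moments, so $d=0$. But on the first outcome $\hat d\to-1/4$, by [8].

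## 2. Results

Let $X_t=\mu+\sum_{k\in\mathbb Z}a_ku_{t-k}$ with real $(a_k)\in\ell^2$, and let $A(\lambda)=\sum_k a_ke^{ik\lambda}$. We use a standard local condition, satisfied by stationary invertible ARFIMA filters.

**(A)** For some $|d|<1/2$, $A$ is continuously differentiable on an interval $(0,\lambda_*]$, on which $|A(\lambda)|\asymp\lambda^{-d}$ and $|A'(\lambda)|\le C\lambda^{-d-1}$.

The innovations are real and centred, and satisfy **one** of the following.

**(I)** The $u_t$ are i.i.d. with $0<Eu_0^2<\infty$.

**(D)** $u_t=H(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d. $\varepsilon_t$, $Eu_0^4<\infty$ and $\sum_kEu_0u_k>0$. Replacing $\varepsilon_0$ by an independent copy changes $u_k$ by at most $Ce^{-ck}$ in $L^4$.

Condition (D) covers GARCH and many other nonlinear recursions under the usual fourth-moment contraction conditions [16, §5]. In both cases $f=|A|^2v/2\pi$, where $v(\lambda)=\sum_kE(u_0u_k)e^{ik\lambda}$.

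**Theorem 1.** Assume (A), and (I) or (D). Let $m\to\infty$ with $m\le n^{1-\kappa}$ for some $\kappa>0$. Let real weights $c_j=c_{n,j}$, $1\le j\le m$, satisfy
$$\sum c_j=0,\qquad \sum c_j^2=1,\qquad |c_j|\le Cm^{-1/2}\big(1+\log(m/j)\big).\tag{1}$$
Then $P(\min_{j\le m}I_j=0)\to0$ and
$$\sum_{j=1}^mc_j\log\frac{I_j}{f(\lambda_j)}\Rightarrow N\Big(0,\frac{\pi^2}6\Big).$$

**Corollary 2.** Assume (A), and (I) or (D). Suppose that, for some $\beta>0$, as $\lambda\downarrow0$,
$$\log f(\lambda)=-2d\log\big(2\sin\tfrac\lambda2\big)+\gamma_0+\gamma_1\lambda^\beta+o(\lambda^\beta).$$
If $m\to\infty$ and $m^{\beta+1/2}/n^\beta\to h\in[0,\infty)$, then
$$\sqrt m(\hat d-d)\Rightarrow N\Big(-\frac{h\gamma_1\beta(2\pi)^\beta}{2(\beta+1)^2},\ \frac{\pi^2}{24}\Big).$$

This includes the rate-optimal bandwidth, which is $m\asymp n^{4/5}$ when $\beta=2$.

**Proposition 3.** For every $0<p<2$ there are symmetric i.i.d. $X_t$ with $E|X_t|^p<\infty$, and $a\in(0,4/5)$, such that for $m=\lfloor n^a\rfloor$ the sequence $\sqrt m\,\hat d$ has no nondegenerate normal limit.

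So the moment exponent in (I) is optimal. I do not claim this for (D), and I do not treat $|d|\ge1/2$ or $m\asymp n$.

**Method.** The starting point is the idea behind the bootstrap of Leucht, Paparoditis, Rademacher and Sapatinas [9]. They replace all Fourier transforms by independent circular Gaussians with the spectral covariance, and show that a quadratic statistic keeps its limit law. We justify the same replacement for the logarithm. Small-ball estimates control its singularity (§4) and let us remove the filter (§5). We then replace the whole vector of Fourier transforms at once, using Parseval's identity in time to control the error (§6). A Gronwall argument disposes of the large innovations (§8).

## 3. Preliminaries

We may assume $v(0)=1$, $\kappa\le1/3$ and $n$ large. Write $a\prec b$ for $a\le C(\log n)^Cb$. Identify $\mathbb C$ with $\mathbb R^2$, with inner product $\langle\cdot,\cdot\rangle$. Covariances are real matrices, and the variance of a circular Gaussian $g$ means $E|g|^2$. Put
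$$L_\eta(z)=\log(|z|^2+\eta^2),\qquad \delta^2=n^{-1/2+\kappa/4}.$$
For $b\in\ell^2(\mathbb Z)$, with norm $\|b\|$, write $u(b)=\sum b_tu_t$ and $\hat b(\lambda)=\sum b_te^{-it\lambda}$. We use three standard facts.

**(F1)** We have $\|u(b)\|_2\le C\|b\|$. Under (D), the variables $u_t^{[l]}=E(u_t\mid\varepsilon_{t-l+1},\dots,\varepsilon_t)$ satisfy
$$\|u(b)\|_4+\|u^{[l]}(b)\|_4\le C\|b\|,\qquad \|u(b)-u^{[l]}(b)\|_4\le Ce^{-cl}\|b\|.$$
Indeed, let $P_s$ be the martingale difference projections for $(\varepsilon_t)$. As in Wu [19], $P_0u_k$ and $P_0u_k^{[l]}$ are $O(e^{-ck})$ in $L^4$, and $u_0-u_0^{[l]}$ is $O(e^{-cl})$. Apply Burkholder's inequality to $\sum_tb_tP_{t-k}u_t$, and likewise for $u^{[l]}$ and $u-u^{[l]}$. Then sum over $k$.

**(F2)** Take finitely many sequences $b^{(n)}$ that are bounded in $\ell^2$ and tend to zero in $\ell^\infty$. Every subsequence has a further subsequence along which the $u(b^{(n)})$ converge jointly, with their second moments, to a centred Gaussian vector. Under (I) this is Lindeberg's theorem. Under (D), apply its $l$-dependent version [11] to $u^{[l]}$ and let $l\to\infty$ using (F1).

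**(F3)** Esseen's inequality [3]: for fixed $c>0$ and $k$, a finite positive measure $\nu$ on $\mathbb C^k$ gives any polydisc with radii $\rho_j$ mass at most
$$C\prod_j\rho_j^2\int_{|\zeta_j|\le c/\rho_j\ \forall j}|\hat\nu(\zeta)|\,d\zeta.$$

Let $e_j(t)=n^{-1/2}e^{it\lambda_j}\mathbf 1_{1\le t\le n}$, and define $r_j$ by $\hat r_j=(A/A(\lambda_j)-1)\hat e_j$. Set
$$w_j=u(e_j),\qquad R_j=u(r_j),\qquad W_j=w_j+R_j.$$
Then $W_j=A(\lambda_j)^{-1}\sum_tX_te_j(t)$, so
$$I_j/f(\lambda_j)=|W_j|^2/v(\lambda_j).\tag{2}$$

The next lemma is a variant of familiar estimates, as in [14].

**Lemma 4.** Uniformly in $j\le m$:

* (a) $\|r_j\|^2\le C/j$;
* (b) $\sqrt j\,\|r_j\|_\infty\to0$;
* (c) $\|\operatorname{Cov}(w_j,R_j)\|\le C\log(2j)/j$;
* (d) $E|w_j|^2$ and $E|W_j|^2$ are bounded away from zero.

*Proof.* On $[-\pi,\pi]$ we have $|\hat e_j(\lambda)|\le C\sqrt n/(1+n|\lambda-\lambda_j|)$. Let $N_j=\{\lambda_j/2\le|\lambda|\le2\lambda_j\}$. On $N_j$, condition (A) gives $|A/A(\lambda_j)-1|\le C|\lambda-\lambda_j|/\lambda_j$, so $|\hat r_j|\le C/(\sqrt n\lambda_j)$. Also, since $|d|<1/2$,
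$$\int_{N_j^c}\big(|\hat r_j|^2+|\hat e_j|^2\big)\le\frac Cn\int_{-\pi}^\pi\frac{1+\lambda_j^{2d}|A(\lambda)|^2}{(|\lambda|+\lambda_j)^2}\,d\lambda\le\frac C{n\lambda_j}.$$
This proves (a).

Since $v$ is bounded, the covariance in (c) is at most $C\sum_\pm\int|\hat r_j(\lambda)\hat e_j(\pm\lambda)|\,d\lambda$. On $N_j$ use $\int_{N_j}|\hat e_j|\le Cn^{-1/2}\log(2j)$, and elsewhere use Cauchy–Schwarz.

For (b), split the integral at a fixed $|\lambda|=\eta$ to get
$$\sqrt j\int|\hat r_j|\le C\sqrt\eta+C_\eta\big(\lambda_j^{1/2}+\lambda_j^{1/2+d}\big).$$
For (d), restrict the spectral formula for the variance to $|\lambda-\lambda_j|\le\pi/n$. ∎

## 4. Small-ball estimates

Under (I), put $\ell=1$ and $\tilde u=\varepsilon=u$. Under (D), put $\ell=\lceil\log^2n\rceil$ and $\tilde u=u^{[\ell]}$, and let $x_t$ be $\tilde u_t\mathbf 1_{|\tilde u_t|\le n^{1/4}}$ minus its mean. The fourth moment bound gives
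$$\|x_t-\tilde u_t\|_2^2+\|x_t-\tilde u_t\|_{4/3}\le Cn^{-1/2}.\tag{3}$$
By $\ell$-dependence and (F1), it follows that $\|x(b)\|_2\le C\|b\|$. In both cases let $\rho_*=\sqrt{\ell/n}$.

Say that a random vector $y\in\mathbb C^m$ has property **(SB)** if
$$P\big(|y_j-z_j|\le\rho_j\text{ for all }j\in\mathcal K\big)\le C\prod_{j\in\mathcal K}\rho_j^2$$
for all sets $\mathcal K$ of at most three indices, all $z_j\in\mathbb C$ and all $\rho_j\ge\delta$.

**Lemma 5.** There is a fixed $J$ with the following property. Let $V=w_j$ with $j\le m$, or $V=W_j$ with $J\le j\le m$. Then for $\rho\ge\rho_*$,
$$P(|V|\le\rho)\le C\rho^2,\qquad E\big[|R_j|\mathbf 1_{|V|\le\rho}\big]\le Cj^{-1/2}\rho^{3/2}.\tag{4}$$
Under (D), the vector $(x(e_j))_{j\le m}$ has property (SB).

*Proof.* Let $|\mathcal K|\le3$ and $\zeta\in\mathbb C^{\mathcal K}$, with $|\zeta|\le c/\rho_*$ for a small $c$. Put $\alpha_t=\sum_{j\in\mathcal K}\langle\zeta_j,e_j(t)\rangle$, so that $\|\alpha\|^2=|\zeta|^2/2$. Let $\alpha'$ be real with $\|\alpha'-\alpha\|\le\eta_0|\zeta|$, and let $u^*$ be $\tilde u$ or $x$. We claim that, for a small fixed $\eta_0$,
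$$\big|Ee^{iu^*(\alpha')}\big|\le e^{-c|\zeta|^2}.\tag{5}$$

We condition on the gaps between blocks, as in [1]. Put $t_q=3q\ell+1$ for $0\le q<\lfloor n/(3\ell)\rfloor$, and resample the $\varepsilon_t$ in all the blocks $[t_q,t_q+\ell)$. Let $D_q$ and $Z_q$ be the resulting changes in $\sum\alpha'_tu_t^*$ and $\sum\tilde u_t$, with both sums over $[t_q,t_q+2\ell)$. The $D_q$ depend on disjoint sets of variables. Conditioning on the variables not resampled gives $E\cos D_q\in[0,1]$ and
$$\big|Ee^{iu^*(\alpha')}\big|^2\le\prod_qE\cos D_q\le\exp\Big(-\sum_q(1-E\cos D_q)\Big).$$

Next,
$$1-E\cos(aZ_q)\ge c\ell a^2\qquad\text{for }a^2\le c/\ell.$$
Under (I) this is the second-order expansion of a characteristic function. Under (D), for each $s\in[t_q,t_q+\ell)$, the projection $P_sZ_q$ equals $\sum_{k\ge0}P_s\tilde u_{s+k}$ up to sign. Its variance is the long-run variance of $\tilde u$, which tends to 1. Hence $EZ_q^2\ge\ell/2$, while $EZ_q^4\le C\ell^2$ by (F1). Taylor's formula gives the bound.

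Since $|\alpha_{t+1}-\alpha_t|\le C\lambda_m|\zeta|/\sqrt n$ for $1\le t<n$, and $\ell\lambda_m\to0$, we have
$$3\ell\sum_q\alpha_{t_q}^2=\big(\tfrac12+o(1)\big)|\zeta|^2.$$
Together with (F1) and (3), the same increment bound gives
$$\sum_qE(D_q-\alpha_{t_q}Z_q)^2\le C\big(\eta_0^2+\ell^2\lambda_m^2+\ell n^{-1/2}\big)|\zeta|^2.$$
Now use $1-\cos(a+b)\ge\frac12(1-\cos a)-\frac12b^2$. For small $\eta_0$ we obtain
$$\sum_q(1-E\cos D_q)\ge c|\zeta|^2,\tag{6}$$
which proves (5).

Property (SB) follows from (5) and (F3). So does the first bound in (4), on choosing $J$ with $\|r_j\|\le\eta_0$ for $j\ge J$. Here passing from $\tilde u$ to $u$ changes the characteristic function by only $O(|\zeta|n^{-10})$.

Under (D), the second bound in (4) follows from Hölder's inequality and $\|R_j\|_4\le Cj^{-1/2}$.

Under (I), let $\varphi$ be the characteristic function of $u_0$, so $|\varphi'(a)|\le|a|$ and $|\varphi''|\le1$. For real $b$, expanding the square and using (6) gives
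$$\big|E\,u(b)^2e^{iu(\alpha')}\big|\le\|b\|^2(1+\|\alpha'\|^2)\sup_{s,s'}\prod_{t\ne s,s'}|\varphi(\alpha'_t)|\le C\|b\|^2e^{-c|\zeta|^2}.$$
Take $b=\operatorname{Re}r_j$ and $b=\operatorname{Im}r_j$, and apply (F3) to the law of $V$ weighted by $|R_j|^2$. This yields $E[|R_j|^2\mathbf 1_{|V|\le\rho}]\le C\rho^2/j$. Cauchy–Schwarz gives the second bound in (4) for $\rho\le1$. For $\rho>1$ it follows from Lemma 4(a). ∎

Let $\Omega$ be the event that all the variables $V$ in Lemma 5 have modulus at least $\rho_*$. Then $P(\Omega^c)\le Cm\ell/n\to0$.

## 5. Removing the filter

**Proposition 6.** We have $P(\min_{j\le m}|W_j|=0)\to0$, and $\sum_jc_j[L_0(W_j)-L_0(w_j)]\to0$ in probability.

*Proof.* For fixed $j<J$, (F2) and Lemma 4 show that all subsequential limits of $W_j$ and $w_j$ are nonzero Gaussian vectors. These have no atom at zero. With $P(\Omega^c)\to0$, this proves the first assertion. It also shows that these finitely many logarithms are $O_P(1)$. Since $\max|c_j|\to0$, we may restrict to $j\ge J$.

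By (1),
$$\sum_{j\le am}|c_j|j^{-1/2}\le C\sqrt a\log(e/a)\quad(0<a\le1),\qquad\sum_j|c_j|/j\to0.\tag{7}$$

*The singular part.* Fix $\eta>0$ and put $F_\eta=L_\eta-L_0$. Its radial derivative has the decreasing modulus $k(\rho)=2\eta^2/(\rho(\rho^2+\eta^2))$. Hence
$$|F_\eta(W_j)-F_\eta(w_j)|\le|R_j|\big(k(|W_j|)+k(|w_j|)\big).$$
Summing (4) over the scales $\rho=2^i\rho_*$, $i\ge0$, gives
$$E\big[\mathbf 1_\Omega|F_\eta(W_j)-F_\eta(w_j)|\big]\le Cj^{-1/2}\sum_\rho k(\rho)\rho^{3/2}\le Cj^{-1/2}\sqrt\eta.$$
By (7), the total contribution on $\Omega$ is at most $C\sqrt\eta$ in $L^1$. It therefore suffices to treat $L_\eta$ for fixed $\eta$.

*The smooth part.* We have
$$L_\eta(W_j)-L_\eta(w_j)=j^{-1/2}V_j+O_\eta(|R_j|^2),\qquad V_j=\langle\nabla L_\eta(w_j),\sqrt jR_j\rangle,$$
and $\|V_j\|_2\le C_\eta$. The remainders are negligible by (7). By (1) and (7), it remains to show, for each fixed $a>0$, that
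$$m^{-2}\sum_{am<j,k\le m}|EV_jV_k|\to0.\tag{8}$$

Bessel's inequality and the boundedness of $v$ give $\sum_j\|\operatorname{Cov}(w_j,u(b))\|^2\le C\|b\|^2$. So all but $O(m^{3/2})$ pairs $(j,k)$ satisfy
$$\|\operatorname{Cov}(w_j,w_k)\|+\|\operatorname{Cov}(w_j,\sqrt kR_k)\|\le m^{-1/4}.$$
Take any sequence of such pairs with $j>am$. By (F2) and Lemma 4, every subsequential limit of $(w_j,\sqrt jR_j,w_k,\sqrt kR_k)$ is Gaussian, with its first coordinate independent of the others. Convergence of second moments makes $V_jV_k$ uniformly integrable, since $\nabla L_\eta$ is bounded. As $\nabla L_\eta$ is odd, $EV_jV_k\to0$. This proves (8). ∎

Define
$$S(y)=\sum_jc_jL_\delta(y_j),\qquad y\in\mathbb C^m.$$
Since $0\le F_\delta(z)\le\delta^2/|z|^2$, (4) gives $E[\mathbf 1_\Omega F_\delta(w_j)]\prec\delta^2$. As $\sqrt m\,\delta^2\le n^{-\kappa/4}$, we get
$$\sum_jc_jL_0(w_j)-S(w)\to0\quad\text{in probability}.\tag{9}$$
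The same holds for any vector whose coordinates have uniformly bounded densities, because direct integration then gives $EF_\delta\prec\delta^2$.

## 6. Gaussian replacement

In this section $x_1,\dots,x_n$ is a general array.

**Proposition 7.** Let the $x_t$ be real and centred, with $|x_t|\le2n^{1/4}$ and $Ex_t^4\le C$. Assume that subfamilies indexed by sets at distance at least $\ell$ are independent, and that $y=(x(e_j))_{j\le m}$ has property (SB).

Let $g_1,\dots,g_m$ be independent circular Gaussians with variances in $[1/2,2]$. Suppose that $\mathcal E=\operatorname{Cov}y-\operatorname{Cov}g$ and its $2\times2$ diagonal blocks satisfy
$$\|\mathcal E\|_{\rm op}+\sqrt m\max_j\|\mathcal E_{jj}\|\prec n^{-\kappa/2}.\tag{10}$$
Then, for fixed real $\tau$,
$$\sup_{z\in\mathbb C^m}\big|Ee^{i\tau S(y+z)}-Ee^{i\tau S(g+z)}\big|\prec n^{-\kappa/4}.$$
The constants depend only on $\tau$ and those in the hypotheses.

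*Proof.* We combine Gaussian interpolation with Stein's local-dependence expansion; compare [2, 15]. Take $g$ independent of $x$. Put $\Psi=e^{i\tau S}$ and $Y=\sqrt s\,y+\sqrt{1-s}\,g+z$. We bound $\frac d{ds}E\Psi(Y)$ uniformly in $0<s<1$.

*Step 1: moments.* Put
$$U_j=(|Y_j|+\delta)^{-1},\qquad M_p=\sum_j|c_j|U_j^p,\qquad Q_p=\sum_jc_j^2U_j^{2p}.$$
Then $|\nabla^pL_\delta(Y_j)|\le CU_j^p$ for $1\le p\le4$.

The vector $Y$ has property (SB): condition on $g$ if $s\ge1/2$, and on $y$ otherwise. For at most three distinct indices, a dyadic decomposition therefore gives $E\prod U_j^{p_j}\prec\prod\delta^{-(p_j-2)_+}$. Expanding the sums, we obtain
$$
\begin{gathered}
EQ_1\prec1,\qquad EQ_3\prec\delta^{-4},\qquad EM_2\prec\sqrt m,\qquad EM_4\prec\sqrt m\,\delta^{-2}\le n^{1-\kappa/2},\\
EM_1Q_1\prec\sqrt m+\delta^{-1}\prec n^{(1-\kappa)/2},\\
EM_2^3\prec m^{3/2}+\sqrt m\,\delta^{-2}+\delta^{-4}\prec n^{3(1-\kappa)/2}.
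\end{gathered}\tag{11}
$$

*Step 2: expansion.* Let $\partial_t$ be the derivative in the direction $e(t)=(e_j(t))_{j\le m}$. Gaussian integration by parts gives
$$2\frac d{ds}E\Psi(Y)=s^{-1/2}\sum_tEx_t\partial_t\Psi(Y)-E\operatorname{tr}\big(\operatorname{Cov}g\ \nabla^2\Psi(Y)\big).$$

Fix $t$. For $k\le4$, define:

* $\mathcal B_k$, the convex set of points obtained from $Y$ by multiplying each $x_{t'}$ with $|t'-t|\le k\ell$ by a number in $[0,1]$;
* $Y^{(k)}$, the point of $\mathcal B_k$ at which all these multipliers are zero;
* $H_k=1+\sum_{|t'-t|\le k\ell}|x_{t'}|$.

Then $x_t$ is independent of $Y^{(1)}$, and $(x_{t'})_{|t'-t|\le k\ell}$ is independent of $Y^{(k+1)}$. Within $\mathcal B_4$, each coordinate varies by at most $C\ell n^{-1/4}=o(\delta)$. So the values of $M_p$ at any two points of $\mathcal B_4$ are comparable.

Let $T^*$ be the supremum of $|\partial_{t_1}\partial_{t_2}\partial_{t_3}\Psi|$ over $\mathcal B_2$ and over $|t_i-t|\le2\ell$. Taylor's formula gives
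$$\partial_t\Psi(Y)=\partial_t\Psi(Y^{(1)})+\sqrt s\sum_{|t'-t|\le\ell}x_{t'}\partial_{t'}\partial_t\Psi(Y^{(2)})+O(\sqrt s\,H_2^2T^*).$$
Multiply by $x_t$, take expectations using independence, and replace $Y^{(2)}$ by $Y$. This gives
$$s^{-1/2}Ex_t\partial_t\Psi(Y)=\sum_{t'}E(x_tx_{t'})\,E\partial_t\partial_{t'}\Psi(Y)+O(\ell\,EH_2^3T^*).$$
Consequently
$$\Big|\frac d{ds}E\Psi(Y)\Big|\prec\big|E\operatorname{tr}(\mathcal E\nabla^2\Psi(Y))\big|+\sum_tEH_2^3T^*.$$
The Hessian of $S$ is block diagonal. So the first term is at most
$$C\Big(\|\mathcal E\|_{\rm op}EQ_1+\max_j\|\mathcal E_{jj}\|\,EM_2\Big)\prec n^{-\kappa/2}.$$

*Step 3: moving the remainders to the common point $Y$.* Let
$$G_p=\max_{|t_i-t|\le2\ell}|\partial_{t_1}\cdots\partial_{t_p}S|.$$
Then $G_p\le Cn^{-p/2}M_p$, and $G_p$ varies over $\mathcal B_3$ by at most $CH_3n^{-(p+1)/2}M_{p+1}$. The third derivatives of $\Psi$ appearing in $T^*$ are bounded pointwise by $C\Theta$, where
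$$\Theta=G_1^3+G_1M_2/n+G_3.$$
For any two points $P,P'\in\mathcal B_3$, we thus have
$$\Theta(P)\le C(\Theta(P')+\Gamma),\qquad\Gamma=\frac{H_3^3M_2^3}{n^3}+\frac{H_3(M_2^2+M_4)}{n^2}.$$
Use this once to move to $Y^{(3)}$, which is independent of $H_2$, and once more to move back to $Y$. Since $EH_2^3\prec1$,
$$EH_2^3T^*\prec E\Theta(Y)+EH_3^3\Gamma.$$

In $\Gamma$, the $M_p$ are comparable to their values at $Y^{(4)}$, which is independent of $H_3$. Also $EH_3^4\prec1$ and $EH_3^6\prec n^{1/2}$. By (11),
$$\sum_tEH_3^3\Gamma\prec n^{-3/2}EM_2^3+n^{-1}(EM_2^2+EM_4)\prec n^{-\kappa/2}.$$

*Step 4: Parseval's identity.* Let $p\in\{1,3\}$ and fix the offsets $t_i-t$. Then
$$\partial_{t_1}\cdots\partial_{t_p}S(Y)=n^{-p/2}\sum_{k\text{ odd},\,|k|\le p}\ \sum_jc_jb_{jk}e^{ikt\lambda_j},$$
where $b_{jk}$ does not depend on $t$ and $|b_{jk}|\le CU_j^p$. For each such $k$, the numbers $kj$ with $j\le m$ are distinct modulo $n$. Parseval's identity, summed over the $O(\ell^p)$ choices of offsets, gives $\sum_tG_p(Y)^2\prec n^{1-p}Q_p$. By Cauchy–Schwarz and (11),
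$$\sum_tE\Theta(Y)\prec n^{-1/2}E\big(M_1Q_1+M_2Q_1^{1/2}+Q_3^{1/2}\big)\prec n^{-\kappa/2}+n^{-1/2}\delta^{-2}\prec n^{-\kappa/4}.$$
Integrating over $s$ completes the proof. ∎

If the $g_j$ have variances $v_j$, the variables $|g_j|^2/v_j$ are independent standard exponentials, whose logarithms have variance $\pi^2/6$. By (1) and Lindeberg's theorem,
$$\sum_jc_j\log(|g_j|^2/v_j)\Rightarrow N(0,\pi^2/6).\tag{12}$$

## 7. Proof of Theorem 1 under (D)

Use the truncated variables $x_t$ of §4, and put $y_j=x(e_j)$. Since $\tilde u_0\to u_0$ in $L^4$,
$$P\Big(\max_{t\le n}|\tilde u_t|>n^{1/4}\Big)\le E\tilde u_0^4\mathbf 1_{|\tilde u_0|>n^{1/4}}\to0.$$
Outside this event $y_j=\tilde u(e_j)$, because $\sum_te_j(t)=0$. The function $L_\delta$ is $\delta^{-1}$-Lipschitz, so (F1) gives $S(w)-S(y)\to0$ in probability.

Let $v_x(\lambda)=\sum_{|k|<\ell}E(x_0x_k)e^{ik\lambda}$. Direct summation gives
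$$Ey_j\bar y_k=v_x(\lambda_j)\mathbf 1_{j=k}+O(\ell^2/n),\qquad Ey_jy_k=O(\ell^2/n).$$
By (F1), the $L^{4/3}$ bound in (3) and Hölder's inequality, $\sup|v_x-v|\le C\ell n^{-1/2}$. Taking $g_j$ of variance $v(\lambda_j)$, we get
$$\|\mathcal E\|_{\rm op}\prec n^{-1/2}+m/n,\qquad\|\mathcal E_{jj}\|\prec n^{-1/2}.$$
Thus (10) holds, and (SB) holds by Lemma 5. Proposition 7 with $z=0$, combined with (2), Proposition 6, (9) and (12), proves the theorem. ∎

## 8. Proof of Theorem 1 under (I)

With only two moments, innovations larger than $n^{1/4}$ may be numerous. The next lemma shows that their effect is controlled by their variance alone.

**Lemma 8.** Let $\xi_t$ be real, i.i.d. and centred, with variance $\theta$, and put $z_j=\xi(e_j)$. If $m(1+\log n)\le n$, then for every $\zeta\in\mathbb C$,
$$E\Big|\sum_jc_je^{i\langle\zeta,z_j\rangle}\Big|^2\le e^{C\theta|\zeta|^2}-1,$$
where $C$ is absolute.

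*Proof.* Let $\varphi$ be the characteristic function of $\xi_0$, and put
$$\alpha_{jt}=\langle\zeta,e_j(t)\rangle=|\zeta|n^{-1/2}\cos(t\lambda_j-\arg\zeta).$$
The left side equals $\sum_{j,k}c_jc_k\prod_t\varphi(\alpha_{jt}-\alpha_{kt})$.

Replace every factor $\varphi$ by $e^{\varphi-1}$. Both have modulus at most one, and they differ by at most $|\varphi-1|^2/2\le2\theta^2|\zeta|^4/n^2$. Since $(\sum|c_j|)^2\le n$, the total error is at most $2\theta^2|\zeta|^4$. This can be absorbed by increasing $C$.

The new expression equals $E|T_1|^2$, where
$$T_s=\sum_jc_jZ_j(s),\qquad Z_j(s)=\exp\Big(i\sum_t\alpha_{jt}\xi_t(s)\Big),$$
and the $\xi_t(\cdot)$ are independent rate-one compound Poisson processes with jumps distributed as $\xi_0$. Note that $T_0=\sum c_j=0$. A jump of size $a$ at site $t$ changes $T_s$ by
$$\Delta_t(a)=\sum_jc_jZ_j(s)\big(e^{ia\alpha_{jt}}-1\big).$$
Writing $E_a$ for the average over the jump size, we have
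$$\frac d{ds}E|T_s|^2=E\sum_tE_a\big[2\operatorname{Re}(\bar T_s\Delta_t(a))+|\Delta_t(a)|^2\big].\tag{13}$$

*The linear term.* We have $\sum_tE_a\Delta_t=\sum_jc_jZ_j\Lambda_j$, where $\Lambda_j$ is the average of
$$\psi(\omega)=n\big[\varphi\big(|\zeta|n^{-1/2}\cos(\omega-\arg\zeta)\big)-1\big]$$
over $q_j=n/\gcd(j,n)$ equally spaced points of the circle. Both $|\psi|$ and $|\psi'|$ are at most $\theta|\zeta|^2$. So $\Lambda_j$ differs from the average of $\psi$ over the whole circle by at most $C\theta|\zeta|^2/q_j$.

At most $mq/n$ indices $j\le m$ have $q_j=q$. Hence $\sum_jq_j^{-2}\le(m/n)(1+\log n)\le1$, and
$$\Big|\sum_tE_a\Delta_t\Big|\le C\theta|\zeta|^2(|T_s|+1).$$

*The quadratic term.* Put $r=|a\zeta|/\sqrt n$, and let $f_p$ be the Fourier coefficients of
$$\omega\mapsto\exp\big(ia|\zeta|n^{-1/2}\cos(\omega-\arg\zeta)\big)-1.$$
Then $|f_0|\le r$, $\sum|f_p|^2\le4$ and $\sum p^4|f_p|^2\le(r+r^2)^2$. Cauchy–Schwarz, applied separately to $0<|p|\le r$ and $|p|>r$, gives
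$$\sum_{p\ne0}|p|^{1/2}|f_p|\le Cr.$$
Now
$$\Delta_t(a)=f_0T_s+\sum_{p\ne0}f_p\sum_jc_jZ_je^{ipt\lambda_j}.$$
The map $j\mapsto pj\bmod n$ is at most $|p|$-to-one. By Parseval's identity, the inner sum has mean square over $t$ at most $|p|$. Minkowski's inequality then yields
$$\sum_tE_a|\Delta_t|^2\le Cn\,(E_ar^2)(1+|T_s|^2)=C\theta|\zeta|^2(1+|T_s|^2).$$

Thus (13) is at most $C\theta|\zeta|^2(1+E|T_s|^2)$. Gronwall's inequality finishes the proof. ∎

**Lemma 9.** In the setting of Lemma 8, let the $g_j$ be i.i.d. circular Gaussians of variance $1-\theta$, independent of $z$. Then, uniformly in $n$,
$$\Big\|\sum_jc_j[L_0(g_j+z_j)-L_0(g_j)]\Big\|_2\to0\qquad\text{as }\theta\to0.$$

*Proof.* Given $z$, the summands are independent. So the expected conditional variance is at most $\sum_jc_j^2E\omega(z_j)$, where $\omega(b)=E|L_0(g_1+b)-L_0(g_1)|^2$. Uniformly for $\theta\le1/2$, we have $\omega(b)\le C(1+|b|^2)$, and $\omega(b)\to0$ as $b\to0$. The latter holds because $L_0(g_1+b)$ is bounded in $L^4$ for $|b|\le1$. Since $E|z_j|^2=\theta$, this contribution tends to zero.

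For the conditional mean, Jensen's formula gives
$$E[L_0(g_1+b)-L_0(g_1)]=E\log_+\frac{|b|^2}{|g_1|^2}=\int_0^1\big(1-e^{-s|b|^2/(1-\theta)}\big)\frac{ds}s.$$
Write $e^{-s|b|^2/(1-\theta)}=Ee^{i\langle\zeta_s,b\rangle}$, where $\zeta_s$ is circular Gaussian with variance $4s/(1-\theta)$. By $\sum c_j=0$, Minkowski's inequality and Lemma 8, for small $\theta$ the conditional mean has $L^2$ norm at most
$$\int_0^1\big(Ee^{C\theta|\zeta_s|^2}-1\big)^{1/2}\frac{ds}s\le C\int_0^1\sqrt{\theta s}\,\frac{ds}s\le C\sqrt\theta.\qquad∎$$

*Proof of Theorem 1 under (I).* Fix a large $K$. Let $\chi$ equal $\chi_+$ on $(0,K]$, $\chi_-$ on $[-K,0)$, one at zero, and zero elsewhere. Choose $\chi_\pm\in[0,1]$ with $\max(\chi_+,\chi_-)=1$ and $Eu_0\chi(u_0)=0$. Then $\chi_\pm\to1$ as $K\to\infty$.

Independently for each $t$, draw $B_t\in\{0,1\}$ with $P(B_t=1\mid u_t)=\chi(u_t)$. Put
$$x_t=B_tu_t,\qquad\xi_t=(1-B_t)u_t,\qquad y_j=x(e_j),\qquad z_j=\xi(e_j).$$
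Then $w=y+z$ and $E\xi_0=0$. Moreover $\theta=E\xi_0^2\to0$ as $K\to\infty$, so we may assume $\theta\le1/2$.

Condition on all the $(B_t,\xi_t)$. Then $z$ is fixed, and the $x_t$ are independent, centred and bounded by $K$. Their conditional variances $\sigma_t^2=(1-\theta)B_t/EB_0$ are bounded i.i.d. random variables with mean $1-\theta$.

Take $g$ as in Lemma 9. Viewing $e(t)$ in $\mathbb R^{2m}$, we have $\sum_te(t)e(t)^{\mathsf T}=\frac12\mathrm{Id}$ and $|e(t)|^2=m/n$. So the conditional covariance error is
$$\mathcal E=\sum_t(\sigma_t^2-E\sigma_t^2)\,e(t)e(t)^{\mathsf T}.$$
We use the matrix Hoeffding inequality [17, Theorem 1.3]. For independent centred symmetric $k\times k$ matrices $N_t$ with deterministic bounds $N_t^2\preceq C_t^2$, it gives
$$P\Big(\Big\|\sum N_t\Big\|\ge a\Big)\le2k\exp\Big(-\frac{a^2}{8\|\sum C_t^2\|}\Big).$$
Apply it to $\mathcal E$ and to each diagonal block. With probability tending to one,
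$$\|\mathcal E\|_{\rm op}\le\sqrt{m/n}\,\log n,\qquad\max_j\|\mathcal E_{jj}\|\le n^{-1/2}\log n.$$
On this event (10) holds.

On the same event, let $\zeta$ have at most three nonzero coordinates, with $|\zeta|\le C/\delta$, and put $\alpha_t=\sum_j\langle\zeta_j,e_j(t)\rangle$. Since $K\max_t|\alpha_t|\to0$, the conditional characteristic function of $y$ at $\zeta$ has modulus at most
$$\exp\Big(-\tfrac14\sum_t\sigma_t^2\alpha_t^2\Big)\le e^{-c|\zeta|^2}.$$
So (SB) holds conditionally, by (F3).

Apply Proposition 7 conditionally. For fixed $K$ it gives
$$Ee^{i\tau S(w)}-Ee^{i\tau S(g+z)}\to0.$$
By (9), applied to $w$ and to $g+z$, we may replace $L_\delta$ by $L_0$ in both terms. Lemma 9 and (12) then show that
$$\limsup_{n\to\infty}\Big|Ee^{i\tau\sum c_jL_0(w_j)}-e^{-\pi^2\tau^2/12}\Big|$$
is bounded by a quantity that tends to zero as $K\to\infty$. It is therefore zero. Since $v\equiv1$, (2) and Proposition 6 complete the proof. ∎

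## 9. Remaining proofs

*Proof of Corollary 2.* Uniformly in $j\le m$, we have $\nu_j=-2(1+\log(j/m))+o(1)$. Thus $\|\nu\|^2\sim4m$, and $c_j=\nu_j/\|\nu\|$ satisfies (1). Also $m=O(n^{2\beta/(2\beta+1)})$, so Theorem 1 applies. Write
$$\sqrt m(\hat d-d)=\frac{\sqrt m}{\|\nu\|}\sum_jc_j\log\frac{I_j}{f(\lambda_j)}+\frac{\sqrt m}{\|\nu\|^2}\sum_j\nu_j\big(\gamma_1\lambda_j^\beta+o(\lambda_j^\beta)\big).$$
The first term converges to $N(0,\pi^2/24)$. The second converges to
$$-\frac{h\gamma_1(2\pi)^\beta}2\int_0^1(1+\log s)s^\beta\,ds=-\frac{h\gamma_1\beta(2\pi)^\beta}{2(\beta+1)^2}.\qquad∎$$

*Proof of Proposition 3.* Choose $p<q<2$ and $0<a<\min(4/5,\,2/q-1)$. Put $n_1=4$ and $n_{k+1}=2^{n_k}$. Let $X_t$ be symmetric, with $|X_t|=n_k^{1/q}$ with probability $1/n_k$ for each $k$, and $|X_t|=1$ otherwise. Then $E|X_t|^p<\infty$.

Take $n=n_k$. With probability tending to $1/e$, exactly one observation has modulus $n^{1/q}$ and all the others have modulus at most $(\log_2n)^{1/q}$. Condition on such moduli and apply Hoeffding's inequality to the signs. With conditional probability tending to one, the other observations contribute $\prec\sqrt n$ to every sum $\sum_tX_te^{it\lambda_j}$, $j\le m$.

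All the $\log I_j$ then differ from a common constant by $\prec n^{1/2-1/q}$. Hence $\sqrt m|\hat d|\prec n^{a/2+1/2-1/q}\to0$ on an event of probability tending to $1/e$. Any limit law must therefore have an atom at zero. ∎
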